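\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\both}{\mathrm{Both}}

\title{Collection and Replacement without Strong Collection:\\ models over doubled spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that in intuitionistic set theory with bounded Separation, Collection and Replacement together do not imply Strong Collection. This remains so after adding Power Set, excluded middle for bounded formulas and any one sentence consistent with $\ZF$. Over each such base we determine all implications between Replacement, Collection, Subset Collection and Strong Collection.
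\end{abstract}

\section{Introduction}

Our subject is the group of axiom schemes that take over the role of Replacement in constructive set theories such as Aczel's $\CZF$ \cite{aczel78,aczelrathjen01}.

Suppose that for every $x$ in a set $a$ there is a witness $y$ to a formula $\varphi(x,y)$. There are three standard ways of saying that witnesses can be gathered into a set:
\begin{itemize}
\item[-] if the witnesses are unique, then they form a set (Replacement),
\item[-] some set contains a witness for each $x\in a$ (Collection),
\item[-] some set contains a witness for each $x\in a$, and nothing but witnesses (Strong Collection).
\end{itemize}
With full Separation the last two agree, since unwanted elements can be discarded. In $\CZF$ only bounded Separation is available, and Strong Collection is taken as an axiom. It implies both of the other schemes, which raises the question whether it is anything more than their conjunction. We know of no earlier answer. Proof-theoretic strength does not decide the matter, for Rathjen \cite{rathjen05} showed that Replacement already suffices to obtain the strength of $\CZF$.

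We show that Strong Collection is strictly stronger than the conjunction, and that no single axiom consistent with classical set theory closes the gap. Let $\BB$ be the intuitionistic theory with the elementary axioms, Set Induction, bounded Separation, Power Set and excluded middle for bounded formulas. Let $\sigma$ be any sentence consistent with $\ZF$. For example, $\sigma$ may include the axiom of choice and finitely many instances of Separation, of Strong Collection and of excluded middle. We prove that over $\BB+\sigma$ both implications in
\[
\text{Strong Collection}\Longrightarrow\text{Collection}+\text{Replacement}\Longrightarrow\text{Collection}
\]
are strict, and that Replacement and Subset Collection together do not imply Collection. This determines all implications between the four schemes (Corollary \ref{classification}). In particular, the familiar derivation of Subset Collection from Power Set cannot be carried out with Collection and Replacement.

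The proofs use sheaf semantics over the double of a space. This construction is due to Joyal; it is described in \cite[Section 15.4]{troelstravandalen88}, and was applied to $\CZF$ by van den Berg and Moerdijk \cite{bergmoerdijk12}. It attaches isolated points to a space, and forcing at those points is ordinary truth. We keep the universe of sets constant over the original space, and place at each isolated point initial segments of the universe whose height encodes that point. Unbounded formulas can then detect the topology, while sets cannot. Collection holds if the space is a set, and Replacement holds if it is locally connected. Over the unit interval Strong Collection fails.

The closest earlier result is the theorem of Friedman and \v S\v cedrov \cite{friedmanscedrov85} that Replacement does not imply Collection in intuitionistic $\ZF$ with full Separation. Our Theorem \ref{nocollection} is a counterpart of it for $\BB+\sigma$, where full Separation would make the logic classical. Other schemes around $\CZF$ were separated by Lubarsky using Kripke models \cite{lubarsky05}, and local connectedness plays a part in the topological models with settling of \cite{lubarskyrathjen08,lubarsky12}. Two further ingredients of our proof are not new. The failure of countable choice over the reals is a standard feature of sheaf models \cite{fourmanhyland79}.\footnote{In arithmetic, a comparable gap between unique and arbitrary witnesses was found by Lifschitz \cite{lifschitz79}, using realizability.} Storing information in the height of a level $V_\lambda$ is the idea behind the dials of Hamkins and Linnebo \cite{hamkinslinnebo22}.

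\section{Set theory with bounded Separation}

\subsection{The base theory}

We use intuitionistic first-order logic with equality and a single relation symbol $\in$. Negation is implication into $\bot$. A formula is \emph{bounded} if all its quantifiers have the form $\forall x\in y$ or $\exists x\in y$. Axioms are identified with their universal closures. The theory $\BB$ consists of the following.
\begin{description}
\item[Extensionality:] $\forall x\,(x\in a\leftrightarrow x\in b)\to a=b$.
\item[Empty set:] $\exists c\,\forall x\,\neg x\in c$.
\item[Pairing:] $\exists c\,\forall x\,(x\in c\leftrightarrow x=a\lor x=b)$.
\item[Union:] $\exists c\,\forall x\,(x\in c\leftrightarrow\exists y\in a\;x\in y)$.
\item[Infinity:] $\exists c\,(\emptyset\in c\land\forall x\in c\;\,x\cup\{x\}\in c)$, with the matrix written as a bounded formula.
\item[Power Set:] $\exists c\,\forall x\,(x\in c\leftrightarrow x\subseteq a)$.
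\item[Bounded Separation:] $\exists c\,\forall x\,(x\in c\leftrightarrow x\in a\land\chi)$, for bounded $\chi$ in which $c$ is not free.
\item[Bounded excluded middle:] $\chi\lor\neg\chi$, for bounded $\chi$.
\item[Set Induction:] $\forall x\,(\forall y\in x\;\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$, for all $\varphi$.
\end{description}
Power Set and bounded excluded middle are not axioms of $\CZF$. Including them only makes our unprovability results stronger.

\subsection{Four schemes}

Write $\both(a,b,\varphi)$ for
\[
\forall x\in a\,\exists y\in b\;\varphi(x,y)\ \land\ \forall y\in b\,\exists x\in a\;\varphi(x,y).
\]
In the following schemes $\varphi$ is arbitrary and may have parameters, subject to the usual restrictions on variables.
\begin{description}
\item[Replacement:] $\forall x\in a\,\exists!y\,\varphi\to\exists b\,\both(a,b,\varphi)$.
\item[Collection:] $\forall x\in a\,\exists y\,\varphi\to\exists b\,\forall x\in a\,\exists y\in b\;\varphi$.
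\item[Strong Collection:] $\forall x\in a\,\exists y\,\varphi\to\exists b\,\both(a,b,\varphi)$.
\item[Subset Collection:] $\exists c\,\forall z\,\big(\forall x\in a\,\exists y\in b\;\varphi(x,y,z)\to\exists e\in c\;\both(a,e,\varphi)\big)$.
\end{description}

\begin{lemm}\label{implications}
The following hold over $\BB$.
\begin{enumerate}
\item Subset Collection is equivalent to the scheme
\begin{equation}\label{subset}
\forall x\in a\,\exists y\in b\;\varphi\ \to\ \exists e\,\big(e\subseteq b\land\both(a,e,\varphi)\big).
\end{equation}
\item Strong Collection implies the other three schemes.
\item Collection and Subset Collection together imply Strong Collection.
\end{enumerate}
\end{lemm}
\begin{proof}
Given (\ref{subset}), the power set of $b$ serves as $c$ in Subset Collection. Conversely, (\ref{subset}) follows by applying either Subset Collection or Strong Collection to $\varphi\land y\in b$. This proves part 1, and also part 2, whose remaining cases are immediate. For part 3, apply (\ref{subset}) to a set $b$ given by Collection.
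\end{proof}

From now on we take (\ref{subset}) as the formulation of Subset Collection.

\section{Levels and spaces}

Fix a sentence $\sigma$. In this section and the next we reason classically, in $\ZF+\sigma$. Classes and class functions are definable with parameters, and statements about all formulas are theorem schemes.

\subsection{Labelled levels}

A formula $\varphi$ is \emph{absolute for $V_\lambda$} if $\varphi(\vec a)$ is equivalent to $V_\lambda\models\varphi(\vec a)$ for all $\vec a\in V_\lambda$. We use the reflection theorem of Montague and L\'evy (see \cite[Chapter 12]{jech03}): for every finite list of formulas, $\ZF$ proves that there are arbitrarily large limit ordinals $\lambda$ such that all formulas in the list are absolute for $V_\lambda$.

There is a bijection between $\Ord$ and $\Ord\times\Ord^{<\omega}$ which is definable without parameters. Its second component is a function
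\[
F\colon\Ord\to\Ord^{<\omega}
\]
taking every value unboundedly often. Let $\Phi$ be the finite set of all subformulas of $\sigma$ and of the formula $F(\gamma)=t$. Let $C$ be the class of limit ordinals $\lambda>\omega$ such that every formula in $\Phi$ is absolute for $V_\lambda$. For a code $d$ of a sentence, put
\[
D(d)=\{\lambda\in C: V_\lambda\models d\}.
\]

\begin{defi}\label{theta}
The formula $\theta(t,d)$ says that $D(d)$ is a set, and that its order type is $\gamma+1$ for some ordinal $\gamma$ with $F(\gamma)=t$.
\end{defi}

Note that the formula $\theta$ depends on $\sigma$ alone, $d$ being a free variable.

Now let $\Delta$ be a finite set of sentences provable in $\ZF+\sigma$. In Section \ref{main} it will consist of the axioms used in a hypothetical derivation. Give the parameter $d$ the value of the code of $\bigwedge\Delta$, and write $D$ and $\theta(t)$ for $D(d)$ and $\theta(t,d)$. By reflection, $D$ is unbounded. For $s\in\Ord^{<\omega}$ let
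\[
D_s=\{\lambda\in D: D\cap\lambda\text{ has order type }\gamma+1\text{ for some }\gamma\text{ with }F(\gamma)=s\}.
\]
Every $D_s$ is unbounded, by the choice of $F$. Define
\[
s\models\varphi(\vec a)\quad\Longleftrightarrow\quad V_\lambda\models\varphi(\vec a)\text{ for all sufficiently large }\lambda\in D_s .
\]
We call a formula \emph{hereditarily absolute} if each of its subformulas, itself included, is absolute for $V_\lambda$ for every $\lambda\in C$. Bounded formulas are hereditarily absolute, and so is $\sigma$.

\begin{lemm}\label{levels}
Let $s\in\Ord^{<\omega}$.
\begin{enumerate}
\item The formulas with parameters such that $s\models\varphi$ are closed under classical consequence. They include $\Delta$ and do not include $\bot$.
\item If $\varphi$ is hereditarily absolute, then $s\models\varphi(\vec a)$ iff $\varphi(\vec a)$.
\item If $s\models\varphi(b)$ for every $b\in a$, then $s\models\forall x\in a\;\varphi(x)$.
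\item $s\models\forall t\,(\theta(t)\leftrightarrow t=s)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Parts 1 and 2 hold because $D_s$ is an unbounded subclass of $D$ and a derivation has only finitely many premises. For part 3, take for each $b\in a$ the least ordinal beyond which $V_\lambda\models\varphi(b)$ for all $\lambda\in D_s$, and form the supremum of these ordinals.

For part 4, let $\lambda\in D_s$ with $s\in V_\lambda$, and let $\beta<\lambda$. Since $\lambda$ is a limit above $\omega$, the structure $V_\lambda$ computes $V_\beta$ and its satisfaction relation correctly. It also computes the formulas in $\Phi$ correctly. Hence $V_\lambda\models\beta\in D(d)$ iff $\beta\in D$. The set $D\cap\lambda$ has a greatest element. Therefore it belongs to $V_\lambda$, together with its order type $\gamma+1$ and the isomorphism between them. Finally, the formula $F(\gamma)=t$ is absolute for $V_\lambda$, and $F(\gamma)=s$.
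\end{proof}

\subsection{Marked spaces}

One of our spaces will be a proper class. So by a \emph{space} we mean a nonempty class $X$ together with a definable family of nonempty subclasses, the \emph{basic opens}, satisfying the usual conditions for a basis: every point lies in a basic open, and a point in two basic opens lies in a third contained in both. A subclass of $X$ is \emph{open} if it contains a basic neighbourhood of each of its points.

\begin{defi}
A \emph{marked space} is a space $X$ together with a class $S\subseteq\Ord^{<\omega}$ and a function $s\mapsto q_s$ from $S$ to $X$, such that every basic open contains some $q_s$. The $q_s$ are the \emph{marked points}. We say that $X$ has a \emph{connected basis} if every locally constant class function on a basic open is constant.
\end{defi}

We need three examples.
\begin{description}
\item[Cantor space.] Here $X=2^\omega$, with the cylinders as basic opens. We take $S=2^{<\omega}$, and $q_s$ is $s$ followed by zeros.
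\item[The unit interval.] Here $X=[0,1]$, with the nonempty relatively open intervals as basic opens. We take $S=2^{<\omega}$ and $q_s=\sum_{i<|s|}s(i)2^{-i-1}$. This basis is connected.
\item[Ordinal sequences.] Here $X=\Ord^\omega$, with basic opens
\[
U_u=\{\alpha\in X:\alpha(i)\leq u(i)\text{ for all }i<|u|\}\qquad(u\in\Ord^{<\omega}).
\]
These include $X$ and are closed under binary intersections. We take $S=\Ord^{<\omega}$, and $q_s$ is $s$ followed by zeros, so that $q_u\in U_u$.
\end{description}

\begin{lemm}\label{sequences}
The space $\Ord^\omega$ has a connected basis. Moreover, if a basic open $U$ of this space is covered by a definable family of open classes $(W_y)_{y\in b}$ indexed by a set $b$, then $U\subseteq W_y$ for some $y\in b$.
\end{lemm}
\begin{proof}
Open classes are downwards closed in the pointwise order, and a basic open contains the pointwise supremum of any set of its points. If $g$ is locally constant on a basic open $U$, it follows that $g(\alpha)=g(\sup\{\alpha,\beta\})=g(\beta)$ for all $\alpha,\beta\in U$.

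For the second claim, suppose that no $W_y$ contains $U$. By Collection in $\ZF$ there is a set $A\subseteq U$ which is contained in none of the $W_y$. Then $\sup A$ lies in $U$ but in no $W_y$, a contradiction.
\end{proof}

\section{Forcing over the double}

Fix a marked space $X$. We picture an isolated point $s$ attached to $X$ for each $s\in S$, so that the basic open $U$ is enlarged by all $s$ with $q_s\in U$. This is the double of \cite[Section 3.6]{bergmoerdijk12}, except that only the marked points receive isolated copies. The domain at each point of $X$ is $V$, and the relation $s\models\varphi$ takes the place of truth at $s$. That relation refers to a tail of structures rather than to a single one, so we verify soundness directly.

\subsection{The forcing relation}

For $p\in X$ we define $p\Vdash\varphi$ by recursion on $\varphi$, allowing arbitrary sets as parameters. An atomic formula is forced iff it is true, and $\bot$ is never forced. Furthermore:
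\begin{itemize}
\item[-] $p\Vdash\varphi\land\psi$ iff $p\Vdash\varphi$ and $p\Vdash\psi$;
\item[-] $p\Vdash\varphi\lor\psi$ iff $p\Vdash\varphi$ or $p\Vdash\psi$;
\item[-] $p\Vdash\exists x\,\varphi(x)$ iff $p\Vdash\varphi(a)$ for some set $a$;
\item[-] $p\Vdash\varphi\to\psi$ iff there is a basic open $U\ni p$ such that every $r\in U$ which forces $\varphi$ forces $\psi$, and $s\models\varphi\to\psi$ whenever $q_s\in U$;
\item[-] $p\Vdash\forall x\,\varphi(x)$ iff there is a basic open $U\ni p$ such that $r\Vdash\varphi(a)$ for all $r\in U$ and all sets $a$, and $s\models\forall x\,\varphi(x)$ whenever $q_s\in U$.
\end{itemize}
Put $\val\varphi=\{p\in X:p\Vdash\varphi\}$, and call $\varphi$ \emph{valid} if $\val\varphi=X$.

\begin{lemm}\label{forcing}
The forcing relation satisfies:
\begin{enumerate}
\item (Openness) The class $\val\varphi$ is open.
\item (Transfer) If $q_s\Vdash\varphi$, then $s\models\varphi$.
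\item (Soundness) If $\varphi$ follows intuitionistically from formulas forced at $p$, then $p\Vdash\varphi$.
\item (Absoluteness) If $\varphi$ is hereditarily absolute, then $p\Vdash\varphi(\vec a)$ iff $\varphi(\vec a)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Parts 1 and 2 are proved by induction on $\varphi$. For $\to$ and $\forall$ they are built into the definition. In the other cases, part 1 uses that open classes are closed under finite intersections and unions, and part 2 uses parts 1 and 2 of Lemma \ref{levels}.

For part 3 we show, by induction on a natural deduction derivation of $\Gamma\vdash\varphi$ with $\Gamma$ finite, that under any assignment of parameters every point forcing $\Gamma$ forces $\varphi$. The rules for $\bot$, $\land$, $\lor$, $\exists$ and equality are immediate, as are the elimination rules for $\to$ and $\forall$. Suppose the last step infers $\Gamma\vdash\varphi\to\psi$ from $\Gamma,\varphi\vdash\psi$, and let $p$ force $\Gamma$. By openness, $\Gamma$ is forced throughout some basic open $U\ni p$. By the induction hypothesis, every $r\in U$ forcing $\varphi$ forces $\psi$. If $q_s\in U$, then $s\models\Gamma$ by transfer, so $s\models\varphi\to\psi$ by Lemma \ref{levels}(1). Thus $p\Vdash\varphi\to\psi$. For $\forall$-introduction choose $U$ in the same way. The induction hypothesis, with each set in turn assigned to the eigenvariable, gives the first half of the clause for $\forall$. Transfer and Lemma \ref{levels}(1) give the second.

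Part 4 is again by induction on $\varphi$, and only $\to$ and $\forall$ need comment. If such a formula is forced at $p$, take $r=p$ in its clause to see that it is true. If it is true, then any basic neighbourhood of $p$ satisfies the clause, by the induction hypothesis and Lemma \ref{levels}(2).
\end{proof}

\begin{lemm}\label{quantifiers}
\begin{enumerate}
\item Suppose that $s\models\forall\vec z\,(\varphi\to\psi)$ for all $s\in S$, and that $\val{\varphi(\vec c\,)}\subseteq\val{\psi(\vec c\,)}$ for all $\vec c$. Then $\forall\vec z\,(\varphi\to\psi)$ is valid.
\item $\val{\exists x\in a\;\varphi(x)}=\bigcup_{b\in a}\val{\varphi(b)}$.
\item For a basic open $U$, we have $U\subseteq\val{\forall x\in a\;\varphi(x)}$ iff $U\subseteq\val{\varphi(b)}$ for all $b\in a$.
\end{enumerate}
\end{lemm}
\begin{proof}
Parts 1 and 2 follow by unwinding the definition. In part 1, the conditions at $s$ hold because they are instances of the given formula.

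In part 3, one direction is soundness. For the other, let $r\in U$ and let $b$ be any set. Then $r$ forces $\varphi(b)$ if $b\in a$, and forces $\neg b\in a$ otherwise. In either case $r\Vdash b\in a\to\varphi(b)$. If $q_s\in U$, then $s\models\forall x\in a\;\varphi(x)$ by transfer and Lemma \ref{levels}(3). So $U$ satisfies the clause for $\forall$ at each of its points.
\end{proof}

The next lemma is what lets formulas detect the topology. For a bounded formula $\chi(t)$, possibly with parameters, put
\[
\Box\chi\ :=\ \forall t\,(\theta(t)\to\chi(t)).
\]

\begin{lemm}\label{detect}
\begin{enumerate}
\item $s\models\Box\chi$ iff $\chi(s)$. In particular, $q_s\Vdash\Box\chi$ implies $\chi(s)$.
\item If $U$ is a basic open and $\chi(s)$ holds whenever $q_s\in U$, then $U\subseteq\val{\Box\chi}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part 1 follows from Lemma \ref{levels} and transfer.

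For part 2, let $t$ be a set and suppose that some $r\in U$ forces $\theta(t)$. The class $U\cap\val{\theta(t)}$ is then open and nonempty, so it contains a marked point $q_s$. By transfer and Lemma \ref{levels}(4) we have $t=s$. Hence $\chi(t)$ is true, and $r\Vdash\chi(t)$ by absoluteness. Moreover, whenever $q_s\in U$ we have $s\models\Box\chi$ by part 1, and so $s\models\theta(t)\to\chi(t)$. It follows first that $U\subseteq\val{\theta(t)\to\chi(t)}$ for every $t$, and then that $U\subseteq\val{\Box\chi}$.
\end{proof}

\subsection{Validity of the axioms}

Every sentence in $\Delta$ holds at every $s$. So, by Lemma \ref{quantifiers}(1), to validate an axiom in $\Delta$ which has the form of an implication, it suffices to show that each point forcing the premise forces the conclusion.

\begin{prop}\label{base}
The sentence $\sigma$ is valid, and so is every axiom of $\BB$ which belongs to $\Delta$.
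\end{prop}
\begin{proof}
For $\lambda\in C$, the set $V_\lambda$ is transitive, contains $\omega$, and is closed under pairs, unions, subsets and power sets. Hence every axiom of $\BB$ other than Set Induction is hereditarily absolute, as is $\sigma$. These sentences are true, and therefore valid.

For Set Induction, suppose that $p$ forces the premise, and choose a basic open $U\ni p$ throughout which the premise is forced. If $U\subseteq\val{\varphi(b)}$ for all $b\in a$, then $U\subseteq\val{\varphi(a)}$ by Lemma \ref{quantifiers}(3) and soundness. So $U\subseteq\val{\varphi(a)}$ for every $a$, by $\in$-induction. If $q_s\in U$, the premise holds at $s$ by transfer. Since the axiom is in $\Delta$, we get $s\models\forall x\,\varphi(x)$. Thus $p\Vdash\forall x\,\varphi(x)$.
\end{proof}

\begin{prop}\label{schemes}
\begin{enumerate}
\item If $X$ is a set, the instances of Collection in $\Delta$ are valid.
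\item If $X$ has a connected basis, the instances of Replacement in $\Delta$ are valid.
\item If $X=\Ord^\omega$, the instances of Subset Collection in $\Delta$ are valid.
\end{enumerate}
\end{prop}
\begin{proof}
In each case suppose that $p$ forces the premise, and choose a basic open $U\ni p$ throughout which it is forced. We use Lemma \ref{quantifiers} to evaluate bounded quantifiers.

1. For every $(x,r)\in a\times U$ there is a $y$ with $r\Vdash\varphi(x,y)$. As $a\times U$ is a set, Collection in $\ZF$ gives a set $b$ containing such a $y$ for each pair. Then $U\subseteq\val{\exists y\in b\;\varphi(x,y)}$ for all $x\in a$. Hence $p\Vdash\forall x\in a\,\exists y\in b\;\varphi$.

2. Let $x\in a$. For every $r\in U$ there is exactly one $y$ with $r\Vdash\varphi(x,y)$, since forced equality is true equality. Call it $g_x(r)$. By openness $g_x$ is locally constant on $U$, so it has a constant value $f(x)$. Let $b=\{f(x):x\in a\}$. Since $U\subseteq\val{\varphi(x,f(x))}$ for all $x\in a$, we obtain $p\Vdash\both(a,b,\varphi)$.

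3. For each $x\in a$, the open classes $\val{\varphi(x,y)}$ with $y\in b$ cover $U$. By Lemma \ref{sequences} one of them contains $U$. So if we put
\[
e=\{y\in b: U\subseteq\val{\varphi(x,y)}\text{ for some }x\in a\},
\]
then $p\Vdash e\subseteq b\land\both(a,e,\varphi)$.
\end{proof}

\section{Main results}\label{main}

Throughout this section, $\sigma$ is a sentence such that $\ZF+\sigma$ is consistent.

The three theorems below are proved in the same way. We specify one instance of the scheme in question. It is built from $\theta(t,d)$, with $d$ among its universally quantified parameters, so it depends only on $\sigma$. Suppose the given theory proves this instance, and let $\Delta$ be the finite set of axioms used. These are theorems of $\ZF+\sigma$, so the previous two sections apply. We choose a marked space over which $\Delta$ is valid, and conclude by soundness that the instance is valid. We then exhibit parameters for which its premise is forced everywhere and its conclusion nowhere. This is a contradiction in $\ZF+\sigma$.

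The first two theorems use the formula
\[
\rho(n,m)\ :=\ \forall t\,\big(\theta(t)\to(t,n,m)\in E\big),
\]
in which $E$ is a further parameter.

\begin{lemm}\label{covers}
Let the marked space $X$ be a set, with $S=2^{<\omega}$. Let $(W_m)_{m\in\omega}$ be open sets with $W_{2n}\cup W_{2n+1}=X$ for all $n$, and put
\[
E=\{(s,n,m): s\in S,\ n\in\omega,\ m\in\{2n,2n+1\},\ q_s\in W_m\}.
\]
\begin{enumerate}
\item The formula $\forall n\in\omega\,\exists m\;\rho(n,m)$ is valid.
\item If $W_{2n}\cap W_{2n+1}=\emptyset$ for all $n$, then $\forall n\in\omega\,\exists!m\;\rho(n,m)$ is valid.
\item If some point forces $\exists b\,\both(\omega,b,\rho)$, then there is a basic open $U$ such that, for every $n$, one of $W_{2n}$ and $W_{2n+1}$ contains all marked points of $U$.
\end{enumerate}
\end{lemm}
\begin{proof}
By Lemma \ref{detect}, we have $W_m\subseteq\val{\rho(n,m)}$ for $m\in\{2n,2n+1\}$, and
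\begin{equation}\label{marked}
q_s\Vdash\rho(n,m)\ \Longrightarrow\ (s,n,m)\in E.
\end{equation}
Part 1 follows from the first fact and Lemma \ref{quantifiers}(3).

For part 2, fix $n$. For each $s$ there is just one $m$ with $(s,n,m)\in E$. By Lemma \ref{levels}(4), the formula
\[
\forall m\,\forall m'\,\big(\rho(n,m)\land\rho(n,m')\to m=m'\big)
\]
therefore holds at every $s\in S$. If some point forces $\rho(n,m)\land\rho(n,m')$, then by openness a marked point does, and (\ref{marked}) gives $m=m'$. So the displayed formula is valid, by Lemma \ref{quantifiers}(1). Hence $\exists!m\,\rho(n,m)$ is valid for each $n$, and Lemma \ref{quantifiers}(3) applies.

For part 3, choose a set $b$ and a basic open $U\subseteq\val{\both(\omega,b,\rho)}$. Let $n\in\omega$. Take a marked point of $U$. It forces $\rho(n,m)$ for some $m\in b$, and $m\in\{2n,2n+1\}$ by (\ref{marked}). Now let $q_s$ be any marked point of $U$. As $m\in b$, the second conjunct of $\both(\omega,b,\rho)$ shows that $q_s\Vdash\rho(n',m)$ for some $n'\in\omega$. So $q_s\in W_m$, again by (\ref{marked}).
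\end{proof}

\begin{theo}[Independence of Strong Collection]\label{nostrong}
The theory
\[
\BB+\sigma+\mathrm{Collection}+\mathrm{Replacement}
\]
proves neither Strong Collection nor Subset Collection.
\end{theo}
\begin{proof}
By Lemma \ref{implications}(3) it suffices to consider Strong Collection. We take its instance for $\rho$ and work over the unit interval. This space is a set with a connected basis, so $\Delta$ is valid by Propositions \ref{base} and \ref{schemes}.

Let $(r_n,r'_n)_{n\in\omega}$ enumerate the pairs of rationals with $0<r_n<r'_n<1$, and put
\[
W_{2n}=[0,r'_n),\qquad W_{2n+1}=(r_n,1].
\]
With $a=\omega$ and $E$ as in Lemma \ref{covers}, the premise of the instance is valid. Any basic open $U$ contains marked points $q<q'$, and there is an $n$ with $q<r_n<r'_n<q'$. Then $q'\notin W_{2n}$ and $q\notin W_{2n+1}$. By Lemma \ref{covers}(3), no point forces the conclusion.
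\end{proof}

\begin{rema}
$\CZF$ is often axiomatised with Fullness in place of Subset Collection \cite{aczelrathjen01}. Fullness is a consequence of $\BB$. So, if $\ZF$ is consistent, exchanging Strong Collection for Collection and Replacement in that axiomatisation yields a proper subtheory of $\CZF$. Moreover, adding finitely many theorems of $\CZF$, or even of $\ZF$, does not recover $\CZF$.
\end{rema}

\begin{theo}[Independence of Replacement]\label{noreplacement}
The theory $\BB+\sigma+\mathrm{Collection}$ does not prove Replacement.
\end{theo}
\begin{proof}
We take the instance of Replacement for $\rho$ and work over Cantor space, where $\Delta$ is valid by Propositions \ref{base} and \ref{schemes}(1). Put $W_{2n+i}=\{\alpha:\alpha(n)=i\}$ for $i<2$. With $a=\omega$, the premise is valid by Lemma \ref{covers}(2). A cylinder determined by a sequence of length $n$ has marked points with either value at $n$. So no point forces the conclusion, by Lemma \ref{covers}(3).
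\end{proof}

\begin{theo}[Independence of Collection]\label{nocollection}
The theory
\[
\BB+\sigma+\mathrm{Replacement}+\mathrm{Subset\ Collection}
\]
does not prove Collection.
\end{theo}
\begin{proof}
Let $\chi(t,n,y)$ be a bounded formula saying that $v\subseteq y$ for every pair $(n,v)\in t$. We take the instance of Collection for
\[
\tau(n,y)\ :=\ \forall t\,\big(\theta(t)\to\chi(t,n,y)\big)
\]
and work over $\Ord^\omega$. There $\Delta$ is valid, by Lemma \ref{sequences} and Propositions \ref{base} and \ref{schemes}.

Let $\alpha\in\Ord^\omega$ and $n\in\omega$, and let $u$ be the restriction of $\alpha$ to $n+1$. If $q_s\in U_u$, then $\chi(s,n,\alpha(n))$ holds. So $\alpha\Vdash\tau(n,\alpha(n))$ by Lemma \ref{detect}(2). By Lemma \ref{quantifiers}(3), the premise $\forall n\in\omega\,\exists y\;\tau(n,y)$ is valid.

Suppose some point forces the conclusion. Then there are a set $b$ and a basic open $U_u$ such that $U_u\subseteq\val{\exists y\in b\;\tau(n,y)}$ for all $n$. Take $n=|u|$, let $\gamma$ be an ordinal greater than the rank of $b$, and let $s$ be $u$ followed by $\gamma$. Since $q_s\in U_u$, there is a $y\in b$ with $q_s\Vdash\tau(n,y)$. Lemma \ref{detect}(1) now gives $\gamma\subseteq y$, which contradicts the choice of $\gamma$.
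\end{proof}

\begin{coro}[Classification]\label{classification}
Over $\BB+\sigma$, a combination of Replacement, Collection, Subset Collection and Strong Collection implies another of these schemes only when this follows from parts 2 and 3 of Lemma \ref{implications}.
\end{coro}
\begin{proof}
A combination which contains Strong Collection, or both Collection and Subset Collection, yields all four schemes. We have to show that any other combination implies no scheme outside it. It is contained in Replacement $+$ Collection or in Replacement $+$ Subset Collection. By Theorems \ref{nostrong} and \ref{nocollection}, it cannot imply Strong Collection, and it cannot imply Collection or Subset Collection unless it contains that scheme. By Theorem \ref{noreplacement}, Collection does not imply Replacement.

It remains to see that Subset Collection does not imply Replacement. For this the classical argument from reflection suffices. Let $T$ be $\BB+\sigma$ with classical logic and full Separation. It is a subtheory of $\ZF+\sigma$, and it proves Subset Collection. Now $\ZF+\sigma$ proves that $V_\lambda$ is a model of $T$ for $\lambda\in C$, so it proves that $T$ is consistent. If $T$ proved every instance of Replacement, it would have the same theorems as $\ZF+\sigma$. It would then prove its own consistency, contrary to G\"odel's second incompleteness theorem.
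\end{proof}

\begin{rema}
Theorems \ref{nostrong}, \ref{noreplacement} and \ref{nocollection} remain true if we add to the theories the sentence $\neg\neg\psi$ for every sentence $\psi$ provable in $\ZF+\sigma$. Whenever such an axiom is used in the derivation, put $\psi$ into $\Delta$ as well; only the axioms actually used have to be validated. Then $s\models\psi$ for all $s$. By transfer no marked point forces $\neg\psi$, and by openness no point does. So $\neg\neg\psi$ is valid. Thus Strong Collection fails to follow from Collection and Replacement even in a theory which proves the double negation of each of its universally closed instances.
\end{rema}

\end{document}
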